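\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{assu}{Assumption}

\begin{document}

\title{Absence of density jumps for planar fluids with Poisson impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quenched disorder is predicted to remove first-order phase transitions in two dimensions. For lattice systems this is a theorem of Aizenman and Wehr. In this paper, we prove it for particle systems in the continuum. The disorder consists of identical, penetrable, repulsive impurities at the points of a Poisson process of arbitrarily small intensity, and we show that the density is continuous in the chemical potential at every temperature. The interaction need not be monotone and the impurities have no random coupling constant. We compare the cost of inserting $k$ impurities at one location in two coexisting phases and continue this cost analytically in $k$. The result applies to hard discs, the Lennard-Jones fluid and many-body interactions of finite range. For attractive systems such as the Widom--Rowlinson model we also allow impenetrable obstacles and prove uniqueness of the Gibbs measure at every activity.
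\\\;\\
\noindent
\textbf{Keywords:} Imry--Ma phenomenon, first-order phase transitions, Gibbs point processes, porous media, Poisson functionals, difference operator, Widom--Rowlinson model\\
\textbf{MSC 2020:} Primary: 82B44, Secondary: 60G55, 82B21, 82B26
\end{abstract}

\section{Introduction and main result}\label{sec:intro}

At a first-order phase transition, such as condensation or freezing, the density of a fluid jumps as the chemical potential is varied. By an argument of Imry and Ma \cite{IM75} and Imry and Wortis \cite{IW79}, such jumps should not survive frozen disorder in two dimensions. In a region of diameter $L$, the disorder makes the free energy difference of two phases fluctuate on the scale $L$, and this occasionally exceeds the cost of an interface. For a fluid, the natural disorder is a matrix of immobile particles, as in the theory of fluids in porous media \cite{dG84,MG88}. To our knowledge, all previous proofs of the rounding effect concern lattice systems. In this paper, we establish it in the continuum, for a matrix given by a Poisson process.

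We write $|A|$ for the area of $A\subseteq\R^2$ and $B(x,r)$ for the closed disc with centre $x$ and radius $r$. A square of side $L$ is a translate of $\Lambda_L=[-L/2,L/2)^2$. A configuration is a locally finite set $\omega\subset\R^2$, and $N=N(\omega)$ and $N_A=N_A(\omega)$ are the numbers of its points in $\R^2$ and in $A$. The particles interact through a measurable, translation invariant energy $H$ on finite configurations with values in $\R\cup\{\infty\}$. We require that $H(\emptyset)=0$ and that $H$ is stable, i.e.\ $H\geq-BN$ for some $B\geq0$. The inverse temperature is included in $H$.

A profile is a bounded measurable function $w:\R^2\to[0,\infty)$ with bounded support. It plays the role of a position-dependent activity and has the partition function
\begin{equation}\label{eq:Z}
Z[w]=\sum_{n=0}^\infty\frac1{n!}\int_{(\R^2)^n}e^{-H(\{x_1,\dots,x_n\})}\prod_{i=1}^nw(x_i)\dd x\in[1,\infty).
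\end{equation}
After division by $Z[w]$, the integrands define the law of a finite configuration $\omega$. We denote the expectation with respect to this law by $\la\cdot\ra_w$. Our hypothesis on the interaction is a bound on the first two correlation functions and a bound on the cost of an interface.

\begin{assu}\label{assu}
For every $z>0$ there is a constant $K>0$ such that all profiles $w\leq z$ have the following properties.
\begin{enumerate}
\item[a)] For $k\in\{1,2\}$ and measurable $f:(\R^2)^k\to[0,\infty]$,
$$
\Big\la\sum_{x_1,\dots,x_k\in\omega\text{ distinct}}f(x_1,\dots,x_k)\Big\ra_w\leq K^k\int f(x_1,\dots,x_k)\prod_{i=1}^kw(x_i)\dd x.
$$
\item[b)] For every square $Q$ of side $L\geq1$,
$$
\big|\log Z[w]-\log Z[w\1_Q]-\log Z[w\1_{Q^c}]\big|\leq KL.
$$
\end{enumerate}
\end{assu}

The impurities are the points of a stationary Poisson process $\eta$ on $\R^2$ with intensity $\lambda>0$, which we regard as a counting measure (see \cite{LP17}). Its restriction to a set $A$ is $\eta_A$, and $\E$ is the expectation with respect to $\eta$. All impurities have the same measurable potential $U:\R^2\to[0,\infty]$, which vanishes outside some disc $B(0,R)$ and satisfies $|\{U>0\}|>0$. We call the impurities \emph{penetrable} if $U<\infty$ almost everywhere. This allows arbitrarily weak potentials as well as non-integrable cores such as $\|x\|^{-12}$. For a locally finite counting measure $\xi$, a bounded Borel set $\Lambda$ and a chemical potential $\mu\in\R$ we consider the profile
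$$
w_{\Lambda,\mu,\xi}(x)=\1_\Lambda(x)\exp\Big(\mu-\int U(x-y)\,\xi(\mathrm{d}y)\Big)
$$
and write $Z_\Lambda(\mu,\xi)$ and $\la\cdot\ra_{\Lambda,\mu,\xi}$ for its partition function and expectation. Under Assumption \ref{assu} the quenched pressure
\begin{equation}\label{eq:pressure}
p(\mu)=\lim_{L\to\infty}L^{-2}\log Z_{\Lambda_L}(\mu,\eta)
\end{equation}
exists almost surely and is a deterministic convex function (see Appendix \ref{app}). A jump of the density corresponds to a point at which $p$ is not differentiable. Our main result says that there are no such points.

\begin{theorem}\label{thm:main}
Let $H$ satisfy Assumption \ref{assu}, let $\lambda>0$ and let the impurities be penetrable. Then $p$ is continuously differentiable on $\R$. With $\rho=p'$ it holds almost surely, for all $\mu\in\R$ and $\varepsilon>0$, that
\begin{equation}\label{eq:ld}
\limsup_{L\to\infty}L^{-2}\log\big\la\1\{|L^{-2}N-\rho(\mu)|>\varepsilon\}\big\ra_{\Lambda_L,\mu,\eta}<0.
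\end{equation}
\end{theorem}

By a Clausius--Clapeyron argument, the theorem also restricts jumps of the energy. Let $p(\beta,\mu)$ be the pressure for the energy $\beta H$ and the impurity potential $\beta U$.

\begin{corollary}\label{cor:heat}
Let $\beta H$ satisfy Assumption \ref{assu} for all $\beta>0$, let $\lambda>0$ and let the impurities be penetrable. Then there is a Lebesgue null set $\mathcal{N}\subset(0,\infty)$ such that the function $p$ of two variables is differentiable at $(\beta,\mu)$ for all $\beta\notin\mathcal{N}$ and all $\mu\in\R$.
\end{corollary}

Thus, at almost every temperature there is no latent heat at any chemical potential. Without impurities the situation is different. The planar models of Widom and Rowlinson \cite{WR70} and of Lebowitz, Mazel and Presutti \cite{LMP99} satisfy Assumption \ref{assu} and have density jumps for a whole interval of temperatures \cite{CCK95,LMP99,R71}. For further continuum models with density jumps see \cite{DR26}.

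The closest earlier result is that of Aizenman and Wehr \cite{AW90}, who proved the rounding effect for classical lattice systems. It was extended to quantum lattice systems in \cite{AGL12} and made quantitative in \cite{DHP21}. Recently, the method was adapted to the hard-core model on $\Z^2$ in \cite{ACHP26} and to lattice Widom--Rowlinson models in \cite{JKK26}. We take from \cite{AW90} the idea that a free energy difference of boundary order cannot have Gaussian fluctuations of the same order. This shows that coexisting phases respond equally to changes of the disorder.

One then has to pass from these responses to densities. In the works above, this step relies on a random coupling constant whose values are not isolated, or on monotonicity of the system. We have neither, since an impurity is either present or absent and $H$ is general. The response of $F=\log Z_\Lambda(\mu,\eta)$ to an impurity at $0$ is the difference operator
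$$
F(\eta+\delta_0)-F(\eta)=\log\la e^{-\varphi}\ra_{\Lambda,\mu,\eta},\qquad\text{where}\quad\varphi(\omega)=\sum_{x\in\omega}U(x).
$$
Its mean alone does not determine the density. However, a Poisson functional fluctuates as soon as its difference operator is not identically zero, even if the mean vanishes. This principle also underlies the variance bounds in \cite{ST24}, and we need only its qualitative form. It allows us to insert any number $k$ of impurities at the same location, so that $\E\log\la e^{-k\varphi}\ra$ has the same value in both phases for all $k\in\N$. We show that $\la e^{-s\varphi}\ra$ has no zeros in a complex domain that contains a half-plane and does not depend on the phase. As in the classical theorems of Carlson and M\"untz--Sz\'asz, equality at the integers then extends to all $s>0$. The density appears in the limit $s\to0$.

We apply these ideas to three classes of interactions.

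\textbf{Pair potentials.} We verify Assumption \ref{assu} for superstable pair potentials with a sufficiently fast decay. This covers hard discs, soft discs and the Lennard-Jones fluid.

\textbf{Locally stable interactions.} For many-body interactions of finite range we show that the limiting density is the same for all boundary conditions and all Gibbs measures.

\textbf{Attractive interactions.} Here the impurities may be impenetrable, and we prove that the Gibbs measure is almost surely unique. In particular, the phase transition of the Widom--Rowlinson model disappears in a Poisson matrix of hard obstacles.

Section \ref{sec:proof} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:heat}. The three classes are treated in Sections \ref{sec:pair}, \ref{sec:locally_stable} and \ref{sec:attractive}. The existence of the pressure is shown in the appendix.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

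We compare two sequences of finite systems whose chemical potentials approach a given value from above and from below. We begin with a continuity estimate, which uses only part a) of Assumption \ref{assu}.

\begin{lemma}\label{lem:lip}
For all profiles $w,w'\leq z$,
$$
|\log Z[w]-\log Z[w']|\leq K\int|w-w'|\dd x.
$$
\end{lemma}

\begin{proof}
By comparing both profiles with their minimum, we can assume that $w\leq w'$. Let $w_t=w+t(w'-w)$. By stability, $Z[w_t]$ is an everywhere convergent power series in $t$. For $t\in(0,1)$ we have, with the convention $0/0=0$,
$$
0\leq\frac{\mathrm{d}}{\mathrm{d}t}\log Z[w_t]=\Big\la\sum_{x\in\omega}\frac{w'(x)-w(x)}{w_t(x)}\Big\ra_{w_t}\leq K\int(w'-w)\dd x.
$$
Integration over $t$ gives the assertion.
\end{proof}

The next lemma is a version of the fluctuation argument of \cite{AW90}. It is the step at which the dimension is crucial. We call a square dyadic if its side is $2^k$ for some $k\in\N_0$.

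\begin{lemma}\label{lem:fluct}
For each dyadic square $Q$ let $G_Q$ be a measurable function of the finite counting measures on $Q$. Assume that
\begin{enumerate}
\item[(i)] $G_{Q+v}(\xi+v)=G_Q(\xi)$ for all $v\in\R^2$, where $\xi+v$ is the translate of $\xi$,
\item[(ii)] $\E G_Q(\eta_Q)=0$ and $\E[G_Q(\eta_Q)\mid\eta_{Q'}]=G_{Q'}(\eta_{Q'})$ for dyadic squares $Q'\subseteq Q$,
\item[(iii)] there is a constant $C$ such that $|G_Q|\leq CL$ whenever $Q$ has side $L$.
\end{enumerate}
Then $G_Q(\eta_Q)=0$ almost surely for each dyadic square $Q$.
\end{lemma}

\begin{proof}
Let $T_m=2^{-m}G_Q(\eta_Q)$ for $Q=\Lambda_{2^m}$ and let $v_m=\E T_m^2\leq C^2$. For $k<m$ we divide $\Lambda_{2^m}$ into $4^{m-k}$ squares $Q'$ of side $2^k$ and put
$$
S_{k,m}=2^{-m}\sum_{Q'}G_{Q'}(\eta_{Q'}).
$$
The summands are independent, identically distributed and centred. Hence $\E S_{k,m}^2=v_k$, and (ii) gives $\E[T_mS_{k,m}]=v_k$. It follows that
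$$
\E(T_m-S_{k,m})^2=v_m-v_k.
$$
In particular, $v_k$ increases to a finite limit $v$. Since $|T_m|\leq C$, we obtain $\E(|S_{k,m}|-C)_+^2\leq v-v_k$.

As $m\to\infty$, the central limit theorem shows that $S_{k,m}$ converges in distribution to $\sqrt{v_k}\,Y$ with a standard normal random variable $Y$. Therefore,
$$
\E\big(\sqrt{v_k}\,|Y|-C\big)_+^2\leq v-v_k.
$$
Letting $k\to\infty$ yields $\sqrt v\,|Y|\leq C$ almost surely. Thus $v=0$, and so $v_k=0$ for all $k$.
\end{proof}

We now introduce the two sequences. Fix $\mu\in\R$, put $z=e^{\mu+1}$ and let $K$ be the corresponding constant from Assumption \ref{assu}. Let $\rho_-\leq\rho_+$ be the left and the right derivative of $p$ at $\mu$. The functions $p_M(\nu)=M^{-2}\E\log Z_{\Lambda_M}(\nu,\eta)$ are convex, converge to $p$ and have the derivatives $p_M'(\nu)=M^{-2}\E\la N\ra_{\Lambda_M,\nu,\eta}$. For $j\in\N$ convexity implies
$$
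\liminf_{M\to\infty}p_M'(\mu+1/j)\geq j\big(p(\mu+1/j)-p(\mu)\big)\geq\rho_+,
$$
and similarly $\limsup_{M\to\infty}p_M'(\mu-1/j)\leq\rho_-$. So we can choose $M_j\geq j$ such that the densities $\rho_j^\pm=p_{M_j}'(\mu\pm1/j)$ satisfy
\begin{equation}\label{eq:gap}
\rho_j^+-\rho_j^-\geq\rho_+-\rho_--2/j.
\end{equation}
To obtain exact translation invariance, we integrate over the position $u\in\R^2$ of the box. Let
$$
\la\cdot\ra^\pm_{j,u}=\la\cdot\ra_{\Lambda_{M_j}+u,\,\mu\pm1/j,\,\eta}.
$$
By stationarity, every measurable $f\geq0$ satisfies
\begin{equation}\label{eq:campbell}
M_j^{-2}\int_{\R^2}\E\Big\la\sum_{x\in\omega}f(x)\Big\ra^\pm_{j,u}\dd u=\rho_j^\pm\int f\dd x.
\end{equation}

Recall that $\varphi(\omega)=\sum_{x\in\omega}U(x)$, and put $q=\exp(-Kz\pi R^2)$. For every profile $w\leq z$, Lemma \ref{lem:lip} provides
\begin{equation}\label{eq:void}
\la\1\{\varphi=0\}\ra_w\geq\frac{Z[w\1_{B(0,R)^c}]}{Z[w]}\geq q.
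\end{equation}
If $\varphi(\omega)>0$, then some $x\in\omega$ satisfies $0<U(x)\leq\varphi(\omega)$. Hence, for $\sigma>0$,
\begin{equation}\label{eq:eps}
\la e^{-\sigma\varphi}\1\{\varphi>0\}\ra_w\leq Kz\int_{\{U>0\}}e^{-\sigma U}\dd x=:\varepsilon(\sigma),
\end{equation}
and $\varepsilon(\sigma)\to0$ as $\sigma\to\infty$ by dominated convergence. For $s>0$ we define
\begin{equation}\label{eq:Phi}
\Phi_j^\pm(s)=M_j^{-2}\int_{\R^2}\E\log\la e^{-s\varphi}\ra^\pm_{j,u}\dd u.
\end{equation}
The integrand lies in $[\log q,0]$ and vanishes unless $\Lambda_{M_j}+u$ meets $B(0,R)$. The set of these $u$ has area at most $a_jM_j^2$, where $a_j=(1+2R/M_j)^2\to1$.

For $k\in\N$, the number $\Phi_j^\pm(k)$ is the mean change of the logarithm of the partition function when $k$ impurities are inserted at the origin. The following lemma states that it is asymptotically the same for both sequences. It does not require penetrability.

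\begin{lemma}\label{lem:costs}
There is a subsequence along which $\Phi_j^+(k)-\Phi_j^-(k)\to0$ for all $k\in\N$.
\end{lemma}

\begin{proof}
Let $w^\pm_\xi$ be the profile $w_{\Lambda_{M_j}+u,\,\mu\pm1/j,\,\xi}$, and let
$$
\Delta_{j,u}(\xi)=\log Z[w^+_\xi]-\log Z[w^-_\xi].
$$
For a dyadic square $Q$ of side $L$ and a finite counting measure $\xi$ on $Q$ we define
$$
G_{j,Q}(\xi)=M_j^{-2}\int_{\R^2}\E\big[\Delta_{j,u}(\xi+\eta_{Q^c})-\Delta_{j,u}(\eta)\big]\dd u.
$$
The integrand vanishes outside a set of area $(M_j+L+2R)^2$, since impurities in $Q$ act only on $Q+B(0,R)$.

We first bound $G_{j,Q}$. Let $\xi,\xi'$ be finite counting measures on $Q$ and let $\zeta$ be a locally finite counting measure on $Q^c$. We split each of the four partition functions in $\Delta_{j,u}(\xi+\zeta)-\Delta_{j,u}(\xi'+\zeta)$ by Assumption \ref{assu} b), which causes a total error of at most $4KL$. On $Q^c$, the profiles $w^\pm_{\xi+\zeta}$ and $w^\pm_{\xi'+\zeta}$ differ only on a set of area at most $4RL+\pi R^2\leq4R(1+R)L$. On $Q$, the profiles $w^+_{\xi+\zeta}$ and $w^-_{\xi+\zeta}$ differ by at most $2z/j$, and the same holds for $\xi'$. Lemma \ref{lem:lip} therefore gives
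$$
|\Delta_{j,u}(\xi+\zeta)-\Delta_{j,u}(\xi'+\zeta)|\leq CL+\frac{4KzL^2}{j}\qquad\text{with}\quad C=4K+8KzR(1+R).
$$
Consequently,
\begin{equation}\label{eq:Gbound}
|G_{j,Q}|\leq\Big(1+\frac{L+2R}{M_j}\Big)^2\Big(CL+\frac{4KzL^2}{j}\Big).
\end{equation}
The functions $G_{j,Q}$ have property (i) of Lemma \ref{lem:fluct} by translation invariance. They have property (ii) by the independence properties of $\eta$ and Fubini's theorem.

Next, we pass to a limit. By Lemma \ref{lem:lip}, moving one impurity by a vector $h$ changes $\Delta_{j,u}$ by at most
$$
2Kz\int\big|e^{-U(x)}-e^{-U(x+h)}\big|\dd x.
$$
This tends to zero as $h\to0$ because $1-e^{-U}$ is integrable. Hence, for fixed $Q$ and $n\in\N_0$, the functions
$$
Q^n\ni(y_1,\dots,y_n)\mapsto G_{j,Q}(\delta_{y_1}+\dots+\delta_{y_n}),\qquad j\in\N,
$$
are uniformly bounded and uniformly equicontinuous. By the Arzel\`a--Ascoli theorem and a diagonal argument, they converge along one subsequence for all $n$ and all $Q=\Lambda_{2^m}$. By (i) they then converge for all dyadic squares. The limits $G_Q$ are continuous on each $Q^n$ and inherit (i). They inherit (ii) by bounded convergence, and they satisfy (iii) by \eqref{eq:Gbound}.

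Lemma \ref{lem:fluct} shows that $G_Q(\eta_Q)=0$ almost surely. With positive probability, $\eta_Q$ has exactly $n$ points, and given this event they are independent and uniform. So $G_Q(\delta_{y_1}+\dots+\delta_{y_n})=0$ for almost all $(y_1,\dots,y_n)\in Q^n$. By continuity this holds everywhere on $Q^n$, also where points coincide. Finally, for $Q=\Lambda_1$ and $k\in\N$,
\begin{align*}
\Phi_j^+(k)-\Phi_j^-(k)&=M_j^{-2}\int_{\R^2}\E\big[\Delta_{j,u}(\eta+k\delta_0)-\Delta_{j,u}(\eta)\big]\dd u\\
&=\E\big[G_{j,Q}(\eta_Q+k\delta_0)-G_{j,Q}(\eta_Q)\big].
\end{align*}
By bounded convergence, this tends to zero along the subsequence.
\end{proof}

From now on, $j$ runs through this subsequence. To pass from integers to small values of $s$, we need a zero-free region that is common to all profiles. Choose $s_0>0$ with $\varepsilon(s_0)\leq q/2$ and let
$$
\mathcal{D}=\{s\in\mathbb{C}:\operatorname{Re}s>s_0\}\cup\{s\in\mathbb{C}:|\operatorname{Im}s|<q\operatorname{Re}s\}.
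$$
This set is open and connected and contains $(0,\infty)$.

\begin{lemma}\label{lem:zerofree}
Let the impurities be penetrable. For every profile $w\leq z$, the function $\mathcal{L}_w(s)=\la e^{-s\varphi}\ra_w$ is holomorphic on $\mathcal{D}$ and satisfies $|\mathcal{L}_w|\leq1$ and $\operatorname{Re}\mathcal{L}_w\geq q/2$ there.
\end{lemma}

\begin{proof}
Since $0\leq\varphi<\infty$ almost surely, $\mathcal{L}_w$ is holomorphic and bounded by one for $\operatorname{Re}s>0$. For $\operatorname{Re}s>s_0$, \eqref{eq:eps} gives
$$
|\mathcal{L}_w(s)-\la\1\{\varphi=0\}\ra_w|\leq\varepsilon(s_0)\leq q/2,
$$
and the assertion follows from \eqref{eq:void}. For $s=\sigma+\mathrm{i}t$ with $|t|<q\sigma$ we have
$$
|\mathcal{L}_w(s)-\mathcal{L}_w(\sigma)|\leq|t|\,\la\varphi e^{-\sigma\varphi}\ra_w\leq\frac{|t|}{e\sigma}<\frac q2,
$$
while $\mathcal{L}_w(\sigma)\geq q$ by \eqref{eq:void}.
\end{proof}

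\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:zerofree}, the principal branch of $\log\mathcal{L}_w$ is holomorphic on $\mathcal{D}$ and bounded in modulus by $\log(2/q)+\pi/2$. Hence \eqref{eq:Phi} defines holomorphic functions $\Phi_j^\pm$ on $\mathcal{D}$, which are bounded uniformly in $j$. By Montel's theorem we can pass to a further subsequence along which $\Phi_j^+-\Phi_j^-$ converges to a bounded holomorphic function $\Psi$ on $\mathcal{D}$. Lemma \ref{lem:costs} shows that $\Psi(k)=0$ for all $k\in\N$.

The zeros $\alpha_k$ of a bounded holomorphic function on the unit disc that is not identically zero satisfy $\sum_k(1-|\alpha_k|)<\infty$ (see \cite[Theorem 15.23]{Ru87}). The map $s\mapsto(s-s_0-1)/(s-s_0+1)$ sends the half-plane $\operatorname{Re}s>s_0$ conformally onto the unit disc. It sends the integers $k>s_0+1$ to points $\alpha_k$ with $1-|\alpha_k|=2/(k-s_0+1)$, which is not summable. Thus $\Psi$ vanishes on the half-plane and, by the identity theorem, on $\mathcal{D}$. In particular,
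\begin{equation}\label{eq:all_s}
\Phi_j^+(s)-\Phi_j^-(s)\to0\qquad\text{for all }s>0.
\end{equation}

It remains to identify the density. Let $f_s=1-e^{-sU}$ and $m(s)=\int f_s\dd x>0$. Since the impurities are penetrable, $m(s)\to0$ as $s\to0$. We have $e^{-s\varphi}=\prod_{x\in\omega}(1-f_s(x))$, so the Bonferroni inequalities give
$$
0\leq\sum_{x\in\omega}f_s(x)-(1-e^{-s\varphi})\leq\frac12\sum_{x,x'\in\omega\text{ distinct}}f_s(x)f_s(x').
$$
Let $s$ be so small that $Kzm(s)\leq1/2$. By Assumption \ref{assu} a), every profile $w\leq z$ satisfies $0\leq1-\mathcal{L}_w(s)\leq Kzm(s)$. Using $|\log(1-t)+t|\leq t^2$ for $t\in[0,1/2]$ and Assumption \ref{assu} a) for $k=2$, we obtain
$$
\Big|\log\mathcal{L}_w(s)+\Big\la\sum_{x\in\omega}f_s(x)\Big\ra_w\Big|\leq2(Kzm(s))^2.
$$
The left-hand side is zero if $w$ vanishes on $B(0,R)$. Together with \eqref{eq:campbell} this leads to
$$
|\Phi_j^\pm(s)+\rho_j^\pm m(s)|\leq2a_j(Kzm(s))^2.
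$$
Now \eqref{eq:gap} and \eqref{eq:all_s} imply $\rho_+-\rho_-\leq4(Kz)^2m(s)$. Letting $s\to0$ gives $\rho_+=\rho_-$. As $\mu$ was arbitrary, the convex function $p$ is differentiable and hence continuously differentiable.

For $t>0$, Markov's inequality provides
\begin{equation}\label{eq:chernoff}
\big\la\1\{\pm(L^{-2}N-\rho(\mu))>\varepsilon\}\big\ra_{\Lambda_L,\mu,\eta}\leq e^{-(\varepsilon\pm\rho(\mu))tL^2}\,\frac{Z_{\Lambda_L}(\mu\pm t,\eta)}{Z_{\Lambda_L}(\mu,\eta)}.
\end{equation}
By Lemma \ref{lem:pressure}, the exponential rate of the right-hand side is $p(\mu\pm t)-p(\mu)\mp t\rho(\mu)-t\varepsilon$. This is negative for small $t$, which proves \eqref{eq:ld}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:heat}]
The function $p$ is a finite limit of convex functions of $(\beta,\mu)$ and hence convex. By Theorem \ref{thm:main}, $\rho=\partial p/\partial\mu$ exists everywhere, so that every subgradient has the second coordinate $\rho$. Fix a compact rectangle $[\beta_1,\beta_2]\times[\mu_1,\mu_2]$ in $(0,\infty)\times\R$ and rational numbers $g<g'$. Let $\Sigma$ be the set of all points of the rectangle at which both $(g,\rho)$ and $(g',\rho)$ are subgradients. Countably many such sets cover all points of non-differentiability. So it suffices to show that the projection of $\Sigma$ to the $\beta$-axis is a null set.

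For $(\beta,\mu),(\beta',\mu')\in\Sigma$, the monotonicity of the subdifferential gives
$$
(g'-g)|\beta-\beta'|\leq\big(\rho(\beta,\mu)-\rho(\beta',\mu')\big)(\mu-\mu').
$$
In particular, a point of $\Sigma$ is determined by its coordinate $\mu$, and $\rho$ is non-decreasing in $\mu$ on $\Sigma$. Divide $[\mu_1,\mu_2]$ into $n$ disjoint intervals of equal length, and let $r_i$ be the oscillation of $\rho$ on the part of $\Sigma$ over the $i$-th interval. Then $\sum_ir_i$ is at most the oscillation of $\rho$ on the rectangle, which is finite. The projection of the $i$-th part has diameter at most $r_i(\mu_2-\mu_1)/(n(g'-g))$. The sum of these diameters tends to zero as $n\to\infty$.
\end{proof}

\begin{rema}\label{rem:limits}
The half-plane in Lemma \ref{lem:zerofree} comes from $U\geq0$, and the limit $s\to0$ yields the density only if $U$ is finite. We therefore have no result for impurities with an attractive part. Impenetrable impurities are covered only for the interactions of Section \ref{sec:attractive}, so that the case of hard discs among hard obstacles remains open. The proof does not provide a modulus of continuity for $\rho$.
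\end{rema}

\section{Pair potentials}\label{sec:pair}

Fluids are most commonly modelled by pair potentials. For hard discs, simulations show a first-order transition between a liquid and a hexatic phase \cite{BK11}, and the planar Lennard-Jones fluid is expected to condense. The result of this section excludes the associated density jumps once penetrable impurities are present.

Let $v:\R^2\to\R\cup\{\infty\}$ be even and measurable, let $\beta>0$ and let
$$
H(\omega)=\beta\sum_{\{x,y\}\subseteq\omega,\,x\neq y}v(x-y).
$$
The potential is superstable if there are $A>0$ and $B\geq0$ such that $H\geq\sum_{i\in\Z^2}(AN_{\Lambda_1+i}^2-BN_{\Lambda_1+i})$. It is lower regular if $v(x)\geq-\psi(\|x\|)$ for a decreasing function $\psi:[0,\infty)\to[0,\infty)$ with $\int_0^\infty t\psi(t)\dd t<\infty$.

\begin{theorem}\label{thm:pair}
Let $v$ be superstable and lower regular, and assume that for some $R_0>0$,
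$$
J=\int_{\|h\|>R_0}\|h\|\,|v(h)|\dd h<\infty.
$$
Then, for all $\beta,\lambda>0$ and all penetrable impurities, the conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:heat} hold.
\end{theorem}

Examples are hard discs, the soft disc potentials $v(x)=\|x\|^{-n}$ with $n>3$ and the Lennard-Jones potential $v(x)=\|x\|^{-12}-\|x\|^{-6}$. If $v$ is in addition non-negative, finite almost everywhere and of bounded support, one can choose $U=\beta v$. The impurities are then pinned particles of the fluid itself.

We use the following theorem of Ruelle \cite{R70}. For a superstable and lower regular potential and every $z>0$, there is a constant $c$ such that, for all bounded measurable sets $A$ and all $k\in\N$, the $k$-th correlation function of $\la\cdot\ra_{z\1_A}$ is at most $c^k$. We first extend this bound to general profiles.

\begin{lemma}\label{lem:ruelle}
Assumption \ref{assu} a) holds with the constant $K_0=c/z$.
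\end{lemma}

\begin{proof}
Let the profile $w\leq z$ be supported in a square $D$. Divide $D$ into $n^2$ equal squares $D'$, choose in each of them a subset of area $z^{-1}\int_{D'}w\dd x$, and let $A_n$ be the union of these subsets. Then $w_n=z\1_{A_n}$ converges to $w$ in the weak$^*$ topology of $L^\infty(D)$. For each $m$, the $m$-fold tensor powers converge in the weak$^*$ topology of $L^\infty(D^m)$, because they are uniformly bounded and product functions span a dense subspace of $L^1(D^m)$.

By stability we can pass to the limit term by term in \eqref{eq:Z}. For bounded $f$, the same applies to the series with the additional factor $\sum f(x_1,\dots,x_k)$. Hence,
$$
\Big\la\sum f\Big\ra_w=\lim_{n\to\infty}\Big\la\sum f\Big\ra_{w_n}\leq\lim_{n\to\infty}c^k\int_{A_n^k}f\dd x=K_0^k\int f\prod_{i=1}^kw(x_i)\dd x
$$
for bounded $f\geq0$. The general case follows by monotone convergence.
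\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
It remains to verify Assumption \ref{assu} b). Let $S=(Q+B(0,R_0))\setminus Q$, so that $|S|\leq4R_0(1+R_0)L$, and put $w_1=w\1_Q$ and $w_2=w\1_{(Q\cup S)^c}$. By Lemmas \ref{lem:ruelle} and \ref{lem:lip}, we can replace $w$ by $w_1+w_2$ and $w\1_{Q^c}$ by $w_2$ at a total cost of at most $2K_0z|S|$.

For configurations $\omega_1\subset Q$ and $\omega_2\subset(Q\cup S)^c$ let $I=\beta\sum_{x\in\omega_1}\sum_{y\in\omega_2}v(x-y)$. This is finite for almost all positions of the points. The ratio $Z[w_1+w_2]/(Z[w_1]Z[w_2])$ is the expectation of $e^{-I}$ for independent $\omega_1$ and $\omega_2$ with the profiles $w_1$ and $w_2$. Its reciprocal is $\la e^I\ra_{w_1+w_2}$. By Lemma \ref{lem:ruelle}, the expectation of $|I|$ under either measure is at most
$$
\beta(K_0z)^2\int_{\|h\|>R_0}|v(h)|\,|\{x\in Q:x-h\notin Q\}|\dd h\leq2\beta(K_0z)^2JL.
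$$
Jensen's inequality, applied to the ratio and to its reciprocal, bounds the modulus of the logarithm of the ratio by the same quantity. This proves b).
\end{proof}

\section{Locally stable interactions}\label{sec:locally_stable}

The classical proof of a liquid--vapour transition in the continuum \cite{LMP99} uses a many-body interaction. In the form given in \cite{P09}, its energy is
$$
H(\omega)=\beta\int E\Big(\sum_{x\in\omega}\kappa(x-y)\Big)\dd y,\qquad E(t)=-\frac{t^2}{2}+\frac{t^4}{24},
$$
with a bounded probability density $\kappa$ of bounded support. In this section we treat a class that contains this model, and we allow arbitrary boundary conditions.

We call $H$ locally stable with finite range if there are constants $b,R_0>0$ and a measurable, translation invariant function $\gamma(x,\omega)\in[0,b]$ that depends on $\omega$ only through $\omega\cap B(x,R_0)$ and satisfies
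$$
e^{-H(\omega\cup\{x\})}=\gamma(x,\omega)\,e^{-H(\omega)}
$$
for finite $\omega$ and $x\notin\omega$. The model above has this property because $E'$ is bounded from below on $[0,\infty)$. So do non-negative pair potentials of finite range, and pair potentials of finite range that are bounded from below and have a hard core.

A configuration $\tau$ is admissible if all its finite subsets have finite energy. For such $\tau$ we replace $e^{-H(\{x_1,\dots,x_n\})}$ in \eqref{eq:Z} by
$$
W(x_1,\dots,x_n\mid\tau)=\prod_{i=1}^n\gamma(x_i,\tau\cup\{x_1,\dots,x_{i-1}\})
$$
and indicate this by a superscript $\tau$. A boundary condition for $\Lambda$ is an admissible configuration in $\Lambda^c$. A Gibbs measure for $(\mu,\eta)$ is a probability measure on admissible configurations under which, for each bounded Borel set $\Lambda$, the conditional law of $\omega\cap\Lambda$ given $\omega\setminus\Lambda=\tau$ is $\la\cdot\ra^\tau_{\Lambda,\mu,\eta}$.

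\begin{theorem}\label{thm:ls}
Let $H$ be locally stable with finite range, let $\lambda>0$ and let the impurities be penetrable. Then $p$ is continuously differentiable, and almost surely the following holds for all $\mu\in\R$.
\begin{enumerate}
\item[a)] With the supremum taken over all boundary conditions for $\Lambda_L$,
$$
\lim_{L\to\infty}\sup_\tau\big|L^{-2}\la N\ra^\tau_{\Lambda_L,\mu,\eta}-p'(\mu)\big|=0.
$$
\item[b)] Under every Gibbs measure for $(\mu,\eta)$ it holds almost surely that $L^{-2}N_{\Lambda_L}\to p'(\mu)$.
\end{enumerate}
\end{theorem}

We prepare the proof with a lemma that holds for all impurity potentials.

\begin{lemma}\label{lem:ls}
If $H$ is locally stable with finite range, then Assumption \ref{assu} holds. Moreover, for every boundary condition $\tau$ for $\Lambda_L$,
\begin{equation}\label{eq:bc}
\big|\log Z^\tau_{\Lambda_L}(\mu,\eta)-\log Z_{\Lambda_L}(\mu,\eta)\big|\leq8be^\mu R_0L.
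\end{equation}
\end{lemma}

\begin{proof}
Separating $k$ points in the series that defines $\la\cdot\ra^\tau_w$ gives
$$
\Big\la\sum f(x_1,\dots,x_k)\Big\ra^\tau_w=\int f(x_1,\dots,x_k)\,\la W(x_1,\dots,x_k\mid\tau\cup\omega)\ra^\tau_w\prod_{i=1}^kw(x_i)\dd x.
$$
Since $W\leq b^k$, Assumption \ref{assu} a) holds with the constant $b$ for every admissible $\tau$. Hence, so does Lemma \ref{lem:lip}.

Let $S$, $w_1$ and $w_2$ be as in the proof of Theorem \ref{thm:pair}. By the finite range, $Z[w_1+w_2]=Z[w_1]Z[w_2]$. So the left-hand side of Assumption \ref{assu} b) is at most $2bz|S|\leq8bzR_0(1+R_0)L$.

For \eqref{eq:bc}, we set the profile equal to zero at all points within distance $R_0$ of $\Lambda_L^c$. This changes each of the two logarithms by at most $4be^\mu R_0L$, and afterwards the two partition functions coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ls}]
The differentiability of $p$ follows from Lemma \ref{lem:ls} and Theorem \ref{thm:main}. The rest of the proof uses no other property of the impurities. By \eqref{eq:bc} and Lemma \ref{lem:pressure}, almost surely $L^{-2}\log Z^\tau_{\Lambda_L}(\mu,\eta)$ converges to $p(\mu)$ for all $\mu$, uniformly in $\tau$. For $t>0$, convexity gives
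$$
\frac1t\log\frac{Z^\tau_{\Lambda_L}(\mu,\eta)}{Z^\tau_{\Lambda_L}(\mu-t,\eta)}\leq\la N\ra^\tau_{\Lambda_L,\mu,\eta}\leq\frac1t\log\frac{Z^\tau_{\Lambda_L}(\mu+t,\eta)}{Z^\tau_{\Lambda_L}(\mu,\eta)}.
$$
Dividing by $L^2$ and letting first $L\to\infty$ and then $t\to0$ proves a).

The bound \eqref{eq:chernoff} also holds with a boundary condition, so that \eqref{eq:ld} holds uniformly in $\tau$. Under any Gibbs measure, the probability that $|L^{-2}N_{\Lambda_L}-p'(\mu)|>\varepsilon$ is therefore summable over $L\in\N$. The Borel--Cantelli lemma and the monotonicity of $N_{\Lambda_L}$ in $L$ yield b).
\end{proof}

\section{Attractive interactions}\label{sec:attractive}

The Widom--Rowlinson model \cite{WR70}, in its version with one species, has the energy
$$
H(\omega)=\beta\Big|\bigcup_{x\in\omega}B(x,r)\Big|.
$$
Without impurities it has several Gibbs measures if $e^\mu=\beta$ is large \cite{CCK95,R71}. For a lattice version in a random field, uniqueness in two dimensions was shown in \cite{JKK26}. We prove uniqueness in the continuum and include the choice $U=\infty\cdot\1_{B(0,R)}$, for which the particles are excluded from a Boolean model of discs.

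We call a locally stable energy with finite range attractive if $0<\gamma(x,\omega)\leq\gamma(x,\omega')$ whenever $\omega\subseteq\omega'$. All configurations are then admissible. The Widom--Rowlinson model is attractive, because $-\log\gamma(x,\omega)$ is $\beta$ times the area of the part of $B(x,r)$ that is not covered by the discs around $\omega$.

\begin{theorem}\label{thm:attr}
Let $H$ be attractive and let $\lambda>0$. The impurities need not be penetrable.
\begin{enumerate}
\item[a)] The conclusions of Theorem \ref{thm:ls} hold.
\item[b)] For each $\mu\in\R$ there is almost surely exactly one Gibbs measure for $(\mu,\eta)$.
\end{enumerate}
\end{theorem}

We use the following consequence of the comparison theorem for point processes in \cite{GK97}. If $H$ is attractive, $w$ is a profile and $\tau\subseteq\tau'$, then there is a coupling of configurations $\omega$ and $\omega'$ with the laws $\la\cdot\ra^\tau_w$ and $\la\cdot\ra^{\tau'}_w$ such that $\omega\subseteq\omega'$. The next lemma takes the place of the analytic continuation.

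\begin{lemma}\label{lem:attr}
Let $H$ be attractive, let $O$ be a bounded Borel set and let $w^-$ and $w^+=e^tw^-\leq z$ be profiles with $t>0$. Put $\pi^\pm=\la\1\{N_O=0\}\ra_{w^\pm}$. Then $\pi^+\leq\pi^-$ and
$$
\la N_O\ra_{w^+}-\la N_O\ra_{w^-}\leq c_O\sqrt{\log(\pi^-/\pi^+)},\qquad\text{where}\quad c_O^2=bz|O|+(bz|O|)^2.
$$
\end{lemma}

\begin{proof}
Let $P^\pm$ be the law of $\omega\cap O$ under $\la\cdot\ra_{w^\pm}$. Then $P^+$ has the density
$$
g(\sigma)=e^{tN(\sigma)}\,\frac{\la e^{tN}\ra^\sigma_{w^-\1_{O^c}}}{\la e^{tN}\ra_{w^-}}
$$
with respect to $P^-$. By the comparison theorem, $g\geq g(\emptyset)=\pi^+/\pi^-$. Hence $P^+-g(\emptyset)P^-$ is a non-negative measure. It is bounded by $P^+$ and has the total mass $\theta=1-\pi^+/\pi^-$, so that $0\leq\theta\leq\log(\pi^-/\pi^+)$. The Cauchy--Schwarz inequality gives
$$
\la N_O\ra_{w^+}-\la N_O\ra_{w^-}\leq\int N\dd\big(P^+-g(\emptyset)P^-\big)\leq\sqrt{\theta\,\la N_O^2\ra_{w^+}}.
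$$
Finally, $\la N_O^2\ra_{w^+}\leq c_O^2$ by Assumption \ref{assu} a) with the constant $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attr}]
For a) it suffices to show that $p$ is differentiable. We use the notation of Section \ref{sec:proof} and put $O=\{U>0\}$ and $\pi^\pm_{j,u}=\la\1\{N_O=0\}\ra^\pm_{j,u}$. By \eqref{eq:void} and \eqref{eq:eps},
$$
0\leq\log\la e^{-k\varphi}\ra^\pm_{j,u}-\log\pi^\pm_{j,u}\leq\varepsilon(k)/q
$$
for all $k\in\N$. Applying Lemma \ref{lem:costs} and then letting $k\to\infty$, we see that
$$
\theta_j=M_j^{-2}\int_{\R^2}\E\log(\pi^-_{j,u}/\pi^+_{j,u})\dd u\to0
$$
along a subsequence. The integrand is non-negative and vanishes outside a set of area $a_jM_j^2$. So \eqref{eq:campbell}, Lemma \ref{lem:attr} and the Cauchy--Schwarz inequality provide
$$
|O|\,(\rho_j^+-\rho_j^-)\leq c_O\sqrt{a_j\theta_j}\to0.
$$
Together with \eqref{eq:gap} this shows $\rho_+=\rho_-$.

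For b) we fix $\mu$. For a square $\Lambda$ and a Borel set $A\subseteq\Lambda$ let
$$
d_\Lambda(A)=\sup_\tau\la N_A\ra^\tau_{\Lambda,\mu,\eta}-\la N_A\ra_{\Lambda,\mu,\eta}\in[0,be^\mu|A|],
$$
where $\tau$ runs through the boundary conditions for $\Lambda$. This is a random variable. Indeed, since $W\leq b^n$ and $Z^\tau\geq1$, the expectation $\la N_A\ra^\tau_w$ is an $L^1$-Lipschitz function of the profile $w\leq e^\mu\1_\Lambda$, uniformly in $\tau$.

The union of two boundary conditions dominates both of them, so that $d_\Lambda$ is finitely additive. For $A\subseteq\Lambda\subseteq\Lambda'$ we have $d_{\Lambda'}(A)\leq d_\Lambda(A)$, because each expectation of $N_A$ in $\Lambda'$ is an average of expectations in $\Lambda$, and the empty boundary condition is the smallest one. Let $d(A)$ be the infimum of $d_\Lambda(A)$ over all squares $\Lambda\supseteq A$. Then $d(A)=\lim_{L\to\infty}d_{\Lambda_L}(A)$, and the distribution of $d(A)$ does not change under translations of $A$. Dividing $\Lambda_L$ into $L^2$ unit squares for $L\in\N$, we obtain
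$$
\E d(\Lambda_1)\leq L^{-2}\,\E d_{\Lambda_L}(\Lambda_L).
$$
The right-hand side tends to zero by a) and bounded convergence. Hence, almost surely, $d(\Lambda_1+i)=0$ for all $i\in\Z^2$. By additivity, it follows that $d(A)=0$ for all bounded Borel sets $A$.

The monotone coupling shows that the laws of $\omega\cap A$ under $\la\cdot\ra^\tau_{\Lambda_L,\mu,\eta}$ and $\la\cdot\ra_{\Lambda_L,\mu,\eta}$ have total variation distance at most $d_{\Lambda_L}(A)$, for every $\tau$. The restriction of a Gibbs measure to $\Lambda_L$ is a mixture of the former measures, and so is the restriction of $\la\cdot\ra_{\Lambda_{L'},\mu,\eta}$ for $L'\geq L$. Therefore, the measures $\la\cdot\ra_{\Lambda_L,\mu,\eta}$ converge in total variation on every bounded set, and every Gibbs measure coincides with their limit. This limit is itself a Gibbs measure because the interaction has finite range.
\end{proof}

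\appendix

\section{Appendix on the quenched pressure}\label{app}

For completeness we include the standard argument for the existence of the limit in \eqref{eq:pressure}. It does not require penetrability.

\begin{lemma}\label{lem:pressure}
Under Assumption \ref{assu} there is a convex function $p:\R\to[0,\infty)$ such that, almost surely, \eqref{eq:pressure} holds for all $\mu\in\R$. Moreover, $p_L(\mu)=L^{-2}\E\log Z_{\Lambda_L}(\mu,\eta)\to p(\mu)$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Fix $\mu$ and let $K$ be the constant for $z=e^\mu$. By Lemma \ref{lem:lip}, $0\leq\log Z_\Lambda(\mu,\eta)\leq Kz|\Lambda|$. For $\ell\in\N$ let $Q_1,\dots,Q_n$ be those squares $\Lambda_\ell+\ell i$, $i\in\Z^2$, that are contained in $\Lambda_L$. They cover $\Lambda_L$ up to a set of area at most $4\ell L$. Lemma \ref{lem:lip} and $n$ applications of Assumption \ref{assu} b) give
$$
\Big|\log Z_{\Lambda_L}(\mu,\eta)-\sum_{i=1}^n\log Z_{Q_i}(\mu,\eta)\Big|\leq4Kz\ell L+\frac{KL^2}{\ell}.
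$$
The summands are bounded, identically distributed and have a finite range of dependence. By the strong law of large numbers, their sum divided by $L^2$ converges almost surely to $p_\ell(\mu)$. So the limit superior and the limit inferior in \eqref{eq:pressure} are both within $K/\ell$ of $p_\ell(\mu)$, for every $\ell$. The limit thus exists and is deterministic, and the expectations converge by bounded convergence. Since $\log Z_{\Lambda_L}(\mu,\eta)$ is convex in $\mu$, almost sure convergence for all rational $\mu$ implies almost sure convergence for all $\mu$ simultaneously.
\end{proof}

\end{document}
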